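\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}

\title{\bf Hyperfinite laminations and coverings of the torus:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Nous donnons une preuve courte, sans triangulation, du théorème de Bermúdez et
Hector sur les revêtements boréliens du tore. L'énoncé doit être complété par
une condition d'orientation, qui est nécessaire et n'est pas automatique.
\end{abstract}

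\renewcommand{\abstractname}{Abstract}
\begin{abstract}
We give a short proof of the theorem of Bermúdez and Hector relating
hyperfinite Borel laminations, coverings of the torus and actions of $\R^2$.
It uses no triangulation and treats planes and cylinders together. The
original statement needs a correction, and we prove the sharp form:

\medskip\noindent
(1) A hyperfinite lamination by planes, cylinders and tori covers the torus if
and only if its non-compact leaves can be oriented, and its cylinders directed,
in a Borel way. Neither condition is automatic.

\noindent
(2) Without these conditions, the same conclusion holds up to reflections.
\end{abstract}

\section*{Introduction}

The subject of this note is the central theorem of Bermúdez and Hector
\cite{BH} on Borel laminations by surfaces. Such a lamination $(X,\F)$ has a
standard Borel structure and a leaf topology, and a map is called BT if it is
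Borel and continuous along the leaves. The lamination is:
\begin{itemize}
\item \emph{hyperfinite} if, on every Borel set meeting the leaves in closed
discrete sets (a \emph{transversal}), the relation of lying in the same leaf is
an increasing union of Borel equivalence relations with finite classes;
\item a \emph{BT-covering} of $\T^2=\R^2/\Z^2$ if some BT-map $X\to\T^2$
restricts to a covering on each leaf;
\item \emph{defined by a locally free BT-action of $\R^2$} if its leaves are the
orbits of a BT-action with discrete stabilizers.
\end{itemize}

We need one further notion. Let $M$ be the plane $\R^2$ or the cylinder
$\R\times\R/\Z$. A \emph{marking} of a plane is an orientation. A marking of a
cylinder is an orientation together with a generator of the fundamental group,
or equivalently together with an end. The model $M$ has its standard marking,
and maps that respect markings are called \emph{positive}. A \emph{Borel
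marking} of $(X,\F)$ is a marking of each non-compact leaf such that, in every
Borel family of homeomorphisms from $M$ onto leaves, the positive ones form a
Borel set.

\begin{thm}\label{main}
For a Borel lamination by surfaces $(X,\F)$, the following are equivalent:
\begin{enumerate}
\item $(X,\F)$ is hyperfinite, its leaves are planes, cylinders and tori, and
it has a Borel marking;
\item $(X,\F)$ is a BT-covering of $\T^2$;
\item $(X,\F)$ is defined by a locally free BT-action of $\R^2$.
\end{enumerate}
\end{thm}

This is Théorème~0.1 of \cite{BH}, except that the marking is not mentioned
there (we refer throughout to the arXiv version of March 2005). \emph{Without
the marking the statement is false}, both for planes and for oriented
cylinders: see \S\ref{examples}. Since (2) and (3) imply that a marking
exists, Theorem~\ref{main} covers exactly the cases in which the original
equivalence holds. For an orientable lamination without cylinders the extra
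condition is automatic, because the sign of a homeomorphism is a winding number
read in an oriented chart.

The construction itself needs no marking. Let $\Theta$ be the group of maps
$(x,y)\mapsto(x,\pm y)$ if $M$ is the plane, and $(x,y)\mapsto(\pm x,\pm y)$ if
$M$ is the cylinder. It acts simply transitively on the markings of $M$. Let
$\Gamma$ be the group of isometries of $M$ generated by $\Theta$ and the
integer translations. Its positive elements are the integer translations.

\begin{thm}\label{flat}
Let $(X,\F)$ be a hyperfinite lamination with all leaves homeomorphic to $M$.
There is a Borel family of homeomorphisms $\Psi_s:M\to L_s$ onto leaves, in
which every leaf occurs, such that $\Psi_s^{-1}\Psi_{s'}\in\Gamma$ whenever
$L_s=L_{s'}$.
\end{thm}

The implication (1)$\Rightarrow$(2) follows at once. The implication
(2)$\Rightarrow$(3) is path lifting, and the hyperfiniteness in
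(3)$\Rightarrow$(1) comes, as in \cite{BH}, from \cite{JKL}.

\medskip
The geometric plan is due to Bermúdez and Hector: exhaust the leaves by bounded
regions, fill the holes, translate the regions already treated away from each
other, and extend. Two changes make it short.
\begin{itemize}
\item[a)] In \cite{BH} the choices are made Borel by triangulating and then
cutting regions, pairs of regions and maps into countably many combinatorial
types. We use instead a single selection lemma, deduced from a general theorem
of Burgess on group actions. The extensions of a given map form one orbit of a
Polish group, and so one of them can be selected.
\item[b)] We parametrize \emph{open} regions by the whole of $M$, retain only a
compact part of each parametrization, and argue by induction on inclusion. The
regions then need not be sorted by volume or shrunk to separate their
boundaries. The argument applies unchanged to cylinders, which \cite{BH} leaves
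to the reader.
\end{itemize}

Nested exhausting families are now called \emph{toasts} \cite{GJKS}. Slutsky
\cite{Sl} uses such families to find integer grids in free Borel $\R^d$-flows,
with bi-Lipschitz control; there the flow is given in advance. Toasts with
controlled topology appear in \cite{SSW} for group actions and in \cite{HST}
for measured planar graphs. Our selection lemma is a relative form of
Ryll-Nardzewski's theorem that homeomorphism classes of compact sets are Borel
\cite{RN}. Borel versions of the Schoenflies and triangulation theorems are
proved in \cite{BS}. None of these results, and no lemma of \cite{BH}, is used
below.

\section{Borel laminations}

\subsection{Standard Borel spaces}

We use the following classical facts \cite[14.12, 15.2, 18.10, 18.18]{Ke}. A
map with analytic graph is Borel. An injective Borel map has Borel image and
Borel inverse (Lusin--Suslin). A Borel subset of a product with countable
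sections has Borel projection, and its sections can be enumerated by Borel
functions (Lusin--Novikov). The projection is also Borel if the sections are
$\sigma$-compact subsets of a Polish space (Arsenin--Kunugui). We quote two
further results.

\begin{thm}[\cite{Bu}]\label{burgess}
Let a Polish group act continuously on a Polish space $Y$. If the orbits are
the fibres of a Borel map from $Y$ to a Polish space, then some Borel subset of
$Y$ meets each orbit exactly once.
\end{thm}

\begin{thm}[{\cite[1.3 and 1.16]{JKL}}]\label{jkl}
Consider a Borel action of $\R^2$, or of a finitely generated virtually abelian
group. Every countable Borel equivalence relation that is Borel reducible to
its orbit relation is hyperfinite.
\end{thm}

\subsection{Plaques and Borel families}

A \emph{Borel lamination by surfaces} is a standard Borel space $X$ covered by
countably many Borel charts $\varphi_i:U_i\to V_i\times T_i$, where
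$V_i\subset\R^2$ is open and connected and $T_i$ is standard Borel. The sets
$\varphi_i^{-1}(V_i\times\{t\})$ are the \emph{plaques}. Changes of charts are
local homeomorphisms between plaques, and the resulting leaves are assumed
Hausdorff. No differentiability is required.

Local finiteness of the atlas is understood plaque by plaque: \emph{each plaque
is relatively compact in its leaf, and each compact subset of a leaf meets
finitely many plaques}. This loses nothing with respect to \cite{BH}, where
from \S2.1.2 on all laminations are assumed triangulated. Indeed, the open
stars of the vertices of the barycentric subdivision are the plaques of such an
atlas.

Let $T=\bigsqcup T_i$ be the space of plaques. A \emph{small disc} is a subset
of a plaque that corresponds to an open disc with rational centre and radius
and with closure in $V_i$. The small discs form a standard Borel space, and
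those in a given leaf form a countable base of its topology. Two plaques meet
if and only if one contains the centre of a small disc of the other. Hence
meeting, and lying in the same leaf, are Borel relations on $T$.

A family $(A_s)_{s\in S}$ of sets, each contained in a leaf, is \emph{Borel} if
$\{(s,x):x\in A_s\}$ is Borel. A family of maps $f_s$ is \emph{Borel} if
$(s,a)\mapsto f_s(a)$ is Borel. We use two rules without further comment.
\begin{itemize}
\item Quantifying over the plaques or small discs of a leaf, or over finite
sets of them, preserves Borel conditions. This is Lusin--Novikov.
\item For a Borel family of $\sigma$-compact sets, the condition
$A_s\ne\varnothing$ is Borel. To see this, apply Arsenin--Kunugui in each chart
and then the first rule. In particular, inclusion is a Borel condition between
members of Borel families of open or compact sets.
\end{itemize}

\subsection{Choosing homeomorphisms}

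\begin{lem}\label{select}
Let $N$ be a surface and $A\subset N$ a compact set, possibly empty. Let
$(D_s)_{s\in S}$ be a Borel family of non-empty open subsets of leaves, and
$f_s:A\to D_s$ a Borel family of continuous maps. The set of $s$ for which
$f_s$ extends to a homeomorphism $N\to D_s$ is Borel, and over this set there
is a Borel family of such extensions.
\end{lem}

\begin{proof}
Write $W^+=W\cup\{\infty\}$ for the one-point compactification of $W$.
Enumerate the small discs $b_0(s),b_1(s),\dots$ contained in $D_s$ by Borel
functions. Each gives a continuous map $D_s^+\to b_k(s)^+\cong\mathbb S^2$,
which collapses the complement of the disc to $\infty$. Together these maps
form a Borel family of embeddings
\[
j_s:D_s^+\to Z=(\mathbb S^2)^{\N},
\]
all sending $\infty$ to the same point $z_0$. Let $K(Z)$ be the space of
compact subsets of $Z$, and put
\[
J(s)=\bigl(j_s(D_s^+),\,j_s\circ f_s\bigr)\in K(Z)\times C(A,Z).
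\]
The map $J$ is Borel. Indeed, its first coordinate is the closure of $z_0$ and
the images of the centres of the $b_k(s)$, and its second coordinate has Borel
evaluations.

The embeddings $e:N^+\to Z$ with $e(\infty)=z_0$ form a $G_\delta$ subset $Y$
of $C(N^+,Z)$. The Polish group of homeomorphisms of $N^+$ that fix
$A\cup\{\infty\}$ pointwise acts continuously on $Y$ by precomposition. Its
orbits are the fibres of the continuous map
\[
I(e)=\bigl(e(N^+),\,e|_A\bigr).
\]
By Theorem~\ref{burgess} and Lusin--Suslin, $I(Y)$ is Borel and $I$ has a Borel
section $\kappa:I(Y)\to Y$. Now $f_s$ extends if and only if $J(s)\in I(Y)$,
and in that case $j_s^{-1}\circ\kappa(J(s))$ restricts to an extension on $N$.
\end{proof}

\section{Nested cells}

In this section all leaves are homeomorphic to $M$. A \emph{cell} is a
relatively compact open subset $D$ of a leaf $L$ such that $D$ is homeomorphic
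to $M$ and $\pi_1(D)\to\pi_1(L)$ is an isomorphism.

\begin{prop}\label{cells}
If $(X,\F)$ is hyperfinite, there is a Borel family $\D$ of distinct cells
such that:
\begin{enumerate}
\item[a)] any two members are nested or disjoint;
\item[b)] each member contains only finitely many others;
\item[c)] each compact subset of a leaf is contained in a member.
\end{enumerate}
\end{prop}

\subsection{Envelopes}

Adding its one or two ends to a leaf $L$ gives a sphere $\Sigma$. Let
$U\subset L$ be non-empty, open, connected and relatively compact. Its
\emph{envelope} $\hat U$ is obtained from $\Sigma$ by removing the components
of $\Sigma\setminus U$ that contain an end.

\begin{lem}\label{env}
\begin{enumerate}
\item[i)] If $L$ is a plane, or if the two ends lie in different components of
$\Sigma\setminus U$, then $\hat U$ is a cell. Otherwise it is a disc.
\item[ii)] If $U$ and $U'$ are nested or disjoint, so are their envelopes.
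\item[iii)] A point lies in $\hat U$ if and only if it lies in a finite union
$V$ of small discs with $\partial V\subset U$.
\end{enumerate}
\end{lem}

\begin{proof}
Each component $Q$ of $\Sigma\setminus U$ meets $\overline U$, since otherwise
it would be both open and closed in $\Sigma$. Hence the union of $U$ with any
collection of these components is connected.

(i) The set $\hat U$ is open and connected, and it misses a neighbourhood of
each end. Its complement has one or two components. A domain of the sphere with
this property is respectively a disc, or an annulus whose core circle separates
the two components.

(ii) Envelopes clearly preserve inclusion. Suppose $U\cap U'=\varnothing$. Let
$Q$ be the component of $\Sigma\setminus U$ containing $U'$, and $Q'$ the
component of $\Sigma\setminus U'$ containing $U$. The connected set
$\Sigma\setminus Q$ contains $U$ and misses $U'$, so it lies in $Q'$. Thus
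$Q\cup Q'=\Sigma$. If both $Q$ and $Q'$ contain an end, the envelopes miss $Q$
and $Q'$ respectively, and so they are disjoint. If, say, $Q$ contains no end,
then $\hat U'=\Sigma\setminus Q'\subset Q\subset\hat U$.

(iii) This is clear for points of $U$. In the compact space $\Sigma\setminus U$,
each component is an intersection of relatively clopen sets. So a point of
$\Sigma\setminus U$ lies in $\hat U$ if and only if it lies in a relatively
clopen set $K$ that contains no end. Given $V$, take $K=V\setminus U$. Given
$K$, cover it by finitely many small discs whose closures miss the rest of
$\Sigma\setminus U$, and let $V$ be their union.
\end{proof}

\subsection{Proof of Proposition \ref{cells}}

Fix a point in each $V_i$. This selects a point in each plaque and gives a
finite-to-one Borel map from $T$ onto a transversal. Hence the leaf relation on
$T$ is an increasing union of finite Borel equivalence relations $R_n$.

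Let $W_n$ be the union of those plaques that are $R_n$-equivalent to all the
plaques they meet. Each plaque meets only finitely many others, so the open
sets $W_n$ increase to $X$. The plaques that make up a component of $W_n$ are
joined by chains of intersecting plaques, and are therefore $R_n$-equivalent.
So the components of all the $W_n$ are finite unions of plaques, indexed by a
Borel collection of finite subsets of $T$. Any two of them are nested or
disjoint.

By Lemma~\ref{env} their envelopes form a Borel family satisfying (a). Keep
those that are homeomorphic to $M$. This is a Borel condition by
Lemma~\ref{select}, and the sets kept are cells.

A compact subset of a leaf lies in a connected compact set which, in a
cylinder, may be taken to contain an essential circle. That set lies in a
component of some $W_n$, whose envelope is then a cell. This proves (c).

A cell contains finitely many plaques, and every member inside it is the
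envelope of a union of some of them. This proves (b). It also shows that each
member has finitely many indices, of which we keep the least in a Borel linear
order. \qed

\section{Coverings}

\subsection{Extension of embeddings}

For an integer $n\ge1$, let $B_n$ be the image of $[-n,n]^2$ in $M$. It is a
closed disc or a closed annulus, and it is invariant under $\Theta$. The next
lemma concerns a single surface and involves no measurability.

\begin{lem}\label{extend}
Let $D$ be homeomorphic to $M$. Let $f_1,\dots,f_r:M\to D$ be embeddings with
disjoint images that induce isomorphisms on $\pi_1$, and let
$n_1,\dots,n_r\ge1$. There are $\gamma_i\in\Gamma$ and a homeomorphism
$\psi:M\to D$ such that $\psi\circ\gamma_i=f_i$ on $B_{n_i}$ for each $i$.
\end{lem}

\begin{proof}
Identify $D$ with $M$. After precomposing with elements of $\Theta$, we may
assume that every $f_i$ is positive. In the cylinder, number the disjoint
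essential annuli $f_i(B_{n_i})$ from left to right. In both cases, choose
integer translations $\gamma_i$ along the first axis so that the sets
$\gamma_iB_{n_i}$ are disjoint and ordered from left to right. Put
$\psi=f_i\gamma_i^{-1}$ on $\gamma_iB_{n_i}$.

Remove the interiors of these sets from the source, and the interiors of their
images from the target. By the Schoenflies theorem and the classification of
surfaces, what remains on each side is a plane with $r$ holes, or else a row of
annuli of which the first and last are half-open. By positivity, $\psi$
preserves the orientations of the boundary circles. In the cylinder it also
matches them in their left-to-right order. Such a homeomorphism of boundaries
extends over the remaining surfaces.
\end{proof}

\subsection{Proof of Theorem \ref{flat}}

Take $\D$ from Proposition~\ref{cells}. The members that strictly contain a
given $D\in\D$ form a chain by (a). This chain is non-empty by (c), and it has
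a least element $p(D)$ by (b). We call $D$ a \emph{child} of $p(D)$. Each
member has finitely many children, and they are disjoint. Every member
containing $D$ is of the form $p^k(D)$.

We construct, in a Borel way, homeomorphisms $\psi_D:M\to D$, sets
$K_D=B_{n_D}$ and elements $\gamma_D\in\Gamma$ such that:
\begin{enumerate}
\item[i)] $\psi_{p(D)}\circ\gamma_D=\psi_D$ on $K_D$;
\item[ii)] $K_{p(D)}$ contains the $1$-neighbourhood of $\gamma_DK_D$;
\item[iii)] $\psi_D(K_D)$ contains every plaque whose closure lies in $D$.
\end{enumerate}
The induction is on the number of members contained in $D$. Let
$D_1,\dots,D_r$ be the children of $D$, listed in a Borel order, with $r=0$
allowed. After a countable Borel partition, we may assume that $r$ and the
$n_{D_i}$ do not depend on $D$.

Enumerate the tuples $(\gamma_i)\in\Gamma^r$ for which the sets
$\gamma_iK_{D_i}$ are disjoint. For each tuple, apply Lemma~\ref{select} to
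$A=\bigcup_i\gamma_iK_{D_i}$ and to the map equal to
$\psi_{D_i}\gamma_i^{-1}$ on $\gamma_iK_{D_i}$. By Lemma~\ref{extend}, for
every $D$ there is a tuple for which this map extends to a homeomorphism
$M\to D$. Take the first such tuple, put $\gamma_{D_i}=\gamma_i$, and let
$\psi_D$ be the selected extension. Finally, let $n_D$ be the least integer for
which (ii) holds for the children of $D$ and (iii) holds for $D$. It exists
because there are finitely many children and finitely many plaques to consider.
This completes the induction.

\medskip
Now fix $D$, contained in a leaf $L$, and put
\[
g_0=\mathrm{id},\qquad g_{k+1}=\gamma_{p^k(D)}\,g_k,\qquad
M_k=g_k^{-1}K_{p^k(D)} .
\]
By (ii), $M_{k+1}$ contains the $1$-neighbourhood of $M_k$, so the interiors of
the $M_k$ exhaust $M$. By (i), the embeddings $\psi_{p^k(D)}\circ g_k:M_k\to L$
extend one another. By (iii) and (c), their images exhaust $L$. Their union is
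therefore a homeomorphism $\Psi_D:M\to L$, and the family $(\Psi_D)_{D\in\D}$
is Borel.

By construction $\Psi_D=\Psi_{p(D)}\circ\gamma_D$. By (c), every leaf contains
a member of $\D$, and any two members in the same leaf lie in a common one. So
any two of these parametrizations of a leaf differ by an element of $\Gamma$.
\qed

\subsection{Proof of Theorem \ref{main}}

\paragraph{(1)$\Rightarrow$(2).}
Apply Lemma~\ref{select}, with $A=\varnothing$, to the family of leaves indexed
by their plaques. It shows that the planes, the cylinders and the tori form
three saturated Borel sets, which we treat separately.

A torus has finitely many plaques, and we index it by the least one.
Lemma~\ref{select} then identifies each toral leaf with $\T^2$ in a Borel way.

For the planes and for the cylinders, take the family $\Psi_s$ of
Theorem~\ref{flat}. Precompose each $\Psi_s$ with the unique element of
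$\Theta$ that makes it positive. The new family is Borel because the marking
is. The maps $\Psi_s^{-1}\Psi_{s'}$ are now positive elements of $\Gamma$, that
is, integer translations. If $\pi:M\to\T^2$ is the natural covering, the
formula $\rho=\pi\circ\Psi_s^{-1}$ on $L_s$ therefore defines a map that is a
covering on each leaf. Its graph is analytic, so it is Borel.

\paragraph{(2)$\Rightarrow$(3).}
Let $\rho:X\to\T^2$ be a BT-covering. Define $v\cdot x$ to be the endpoint of
the lift, starting at $x$, of the path $u\mapsto\rho(x)+uv$, $0\le u\le 1$. On
each leaf this action is continuous, transitive and locally free. We have
$y=v\cdot x$ if and only if, for some integer $m>10|v|$, there are points
$x=x_0,\dots,x_m=y$ such that $\rho(x_k)=\rho(x)+kv/m$ and any two consecutive
points lie in a small disc whose image has diameter less than $1/10$. So the
action has analytic graph and is Borel.

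\paragraph{(3)$\Rightarrow$(1).}
The lamination is hyperfinite by Theorem~\ref{jkl}. Each leaf is the quotient
of $\R^2$ by a discrete subgroup, so it is a plane, a cylinder or a torus, and
it inherits an orientation from $\R^2$. The fundamental group of a cylindrical
leaf is its stabilizer, and we choose the lexicographically positive generator.

To see that this marking is Borel, let $\psi_s$ be a Borel family of
homeomorphisms from $M$ onto leaves. There is a unique continuous map
$\tilde\psi_s:\R^2\to\R^2$ with
\[
\tilde\psi_s(0)=0,\qquad \tilde\psi_s(u)\cdot\psi_s(0)=\psi_s(u),
\]
where on the right $u$ is read in $M$. It suffices to test this identity at
rational $u$, so the map $s\mapsto\tilde\psi_s\in C(\R^2,\R^2)$ has Borel graph
and is Borel. Now $\psi_s$ is positive if and only if the homeomorphism
$\tilde\psi_s$ preserves orientation and, for a cylinder, $\tilde\psi_s(0,1)$
is lexicographically positive. These are Borel conditions. \qed

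\section{Laminations without a marking}\label{examples}

The examples below are suspensions of Bernoulli shifts. The second is a
thickening of the familiar Borel forest of lines that cannot be directed
(see \cite{Mi}).

\begin{prop}
There is a hyperfinite lamination by planes, and there is an orientable
hyperfinite lamination by cylinders, satisfying neither (2) nor (3) of
Theorem~\ref{main}. Both are smooth and triangulated.
\end{prop}

\begin{proof}
Let $\sigma(x,y)=(x,-y)$ if $M$ is the plane, and $\sigma(x,y)=(-x,-y)$ if $M$
is the cylinder. Let $\Lambda$ be the group of integer translations of $M$, and
put $H=\Lambda\rtimes\langle\sigma\rangle$. Let $S$ be the free part of the
shift $\{0,1\}^H$ with the uniform product measure. It has full measure, and
the infinite subgroup $\Lambda$ acts ergodically on it.

The group $H$ acts properly on $M$ and freely on $S$. So $X=(M\times S)/H$ is a
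smooth Borel lamination, triangulated by means of any $H$-invariant
triangulation of $M$. The maps $\psi_s=[\,\cdot\,,s]$ are homeomorphisms from
$M$ onto its leaves, and $\psi_{hs}\circ h=\psi_s$. The leaf relation is Borel
reducible to the orbit relation of $H$ on $S$, so $X$ is hyperfinite by
Theorem~\ref{jkl}. In the case of the cylinder, $H$ preserves orientation and
$X$ is orientable.

Suppose that $X$ has a Borel marking. The Borel sets
\[
S_\theta=\{s\in S:\psi_s\circ\theta\text{ is positive}\},\qquad\theta\in\Theta,
\]
form a finite partition of $S$. Each is $\Lambda$-invariant, so it has measure
$0$ or $1$. Each is also disjoint from its image under $\sigma$, so it has
measure $0$. This is a contradiction, and Theorem~\ref{main} shows that (2) and
(3) fail.
\end{proof}

\begin{rem}
In \cite{BH} the marking is used implicitly in \S4.2.2, where embeddings of
several disjoint discs are extended to an embedding of a larger disc. This is
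possible only when their orientations agree. Allowing reflections in
Lemma~\ref{extend} removes the obstruction, which is why Theorem~\ref{flat}
holds without a marking.
\end{rem}

\end{document}
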